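\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\RE}{\mathrm{Re}\,}

\begin{document}

\title{On channels that cannot be activated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A channel of zero capacity may still raise the quantum or private capacity of
another channel used alongside it. Entanglement-breaking channels never do so.
We determine all finite-dimensional channels with this property. The answer is
the same for both capacities: the complementary channel must be at least as
informative as some fixed measurement of the input, in the presence of arbitrary
quantum side information. This class is strictly larger than that of
entanglement-breaking channels. The depolarizing channel of dimension $d$ and
transmission parameter $\lambda$ belongs to it exactly when
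$2d(d+1)\lambda^{2}\leq (d+2)(1-\lambda)$. On the other hand, every extreme
channel and every Bosonic Gaussian channel can be activated unless it breaks
entanglement.
\end{abstract}

\section{Activation in terms of complementary channels}

Until Section 4 all systems are finite-dimensional. A \textit{channel}
$\Phi :A\rightarrow B$ is a completely positive trace-preserving map, $\Phi ^{\ast }$
is its dual, and $d=\dim \mathcal{H}_{A}$. Identity maps on other systems are
omitted. An isometry $V:\mathcal{H}_{A}\rightarrow \mathcal{H}_{B}\otimes \mathcal{H}_{E}$
with $\Phi [\rho ]=\mathrm{Tr}_{E}V\rho V^{\ast }$ defines the \textit{complementary}
channel $\tilde{\Phi}[\rho ]=\mathrm{Tr}_{B}V\rho V^{\ast }$. Logarithms are natural.
We put $H(a)=-\Tr a\log a$ for any positive operator $a$, so that the conditional
entropy $H(U|Y)_{\rho }=H(\rho _{UY})-H(\rho _{Y})$ is concave and homogeneous of
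degree one in $\rho $.

By the coding theorems \cite{dev,cwy}, the quantum capacity $Q(\Phi )$ and the private
capacity $P(\Phi )\geq Q(\Phi )$ are the regularizations of
\begin{equation*}
Q_{1}(\Phi )=\sup_{\rho _{UA}}\,[-H(U|B)],\qquad
P_{1}(\Phi )=\sup_{\rho _{XA}}\,[H(X|E)-H(X|B)],
\end{equation*}
where $X$ is classical. Neither capacity is additive \cite{sy,lwzg,ss}. This led
Winter and Yang \cite{wy} to define the \textit{potential capacities}
\begin{equation*}
Q_{p}(\Phi )=\sup_{\Psi }\,[Q(\Phi \otimes \Psi )-Q(\Psi )],\qquad
P_{p}(\Phi )=\sup_{\Psi }\,[P(\Phi \otimes \Psi )-P(\Psi )].
\end{equation*}
Their results imply that both vanish for entanglement-breaking channels. Activation
has been found for particular erasure, depolarizing and Gaussian channels
\cite{sy,bos,ssy,ltal}, and in probabilistic single-copy tasks every entangled state
is an activator \cite{mas}. To our knowledge it has remained open which channels have
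zero potential capacity, and even whether any channel that preserves some
entanglement does. We answer both questions. Section 2 gives a necessary and
sufficient condition, and Sections 3 and 4 evaluate it for extreme, depolarizing and
Gaussian channels.

The approach has a parallel in Holevo's note \cite{hol}. There, following Arveson
\cite{ar}, extremality of $\Phi $ is translated into a linear problem for
$\tilde{\Phi}$, which for Bosonic channels is solved by inverting the noise with no
regard to positivity. We also move the question to $\tilde{\Phi}$, and we obtain our
examples by inverting a measurement with no regard to positivity. The kernel
criterion of \cite{hol} then shows that extreme channels give no such examples.

By a \textit{measurement} we mean a Borel measure $\nu $ on the unit vectors of
$\mathcal{H}_{A}$, taken up to phase, such that
$\int |\alpha \rangle \langle \alpha |\,\nu (d\alpha )=I$. Its total mass is $d$. For an
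operator $X$ on $\mathcal{H}_{A}\otimes \mathcal{H}_{Y}$ we write
$X_{\alpha }=\langle \alpha |X|\alpha \rangle $, an operator on $\mathcal{H}_{Y}$. We say
that $\nu $ \textit{dominates} $\Phi $ if
\begin{equation}
H(U|BR)_{\Phi [\rho ]}\geq \int H(U|R)_{\rho _{\alpha }}\,\nu (d\alpha )  \label{dom}
\end{equation}
for all systems $U,R$ and all states $\rho _{UAR}$. This is the ``completely less
noisy'' order \cite{wat,cls,hrs,hgnw}, applied to a measurement and a channel. An
entanglement-breaking channel has the form
\begin{equation}
\Phi [\rho ]=\int \langle \alpha |\rho |\alpha \rangle \,\omega _{\alpha }\,\nu (d\alpha )
\label{dec}
\end{equation}
with states $\omega _{\alpha }$, so it satisfies (\ref{dom}) by data processing.

\textbf{Proposition 1.} \textit{A measurement $\nu $ dominates $\Phi $ if and only if
the complementary channel satisfies}
\begin{equation}
H(U|ER)_{\tilde{\Phi}[\rho ]}\leq \int H(U|R)_{\rho _{\alpha }}\,\nu (d\alpha )
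\label{domc}
\end{equation}
\textit{for all $\rho _{UAR}$. In this case $Q_{p}(\Phi )=P_{p}(\Phi )=0$.}

\textit{Proof.} Let $\rho _{UARR'}$ be pure. Then $H(U|BR)=-H(U|ER')$. Each
$\rho _{\alpha }$ has rank at most one, so
$H(U|R)_{\rho _{\alpha }}=-H(U|R')_{\rho _{\alpha }}$. Hence (\ref{dom}) for $R$ is the
same as (\ref{domc}) for $R'$.

Let $\Psi $ have output $B'$ and environment $E'$. Apply the isometry of $\Psi $ to an
input of $\Phi \otimes \Psi $, and call the result $\rho $. Each $\rho _{\alpha }$ is a
multiple of a state obtained from some input of $\Psi $ alone, and
$\int \Tr \rho _{\alpha }\,\nu (d\alpha )=1$. Therefore (\ref{dom}) gives
$-H(U|BB')\leq Q_{1}(\Psi )$, while (\ref{dom}) and (\ref{domc}) together give
\begin{equation*}
H(X|EE')-H(X|BB')\leq \int [H(X|E')_{\rho _{\alpha }}-H(X|B')_{\rho _{\alpha }}]\,\nu (d\alpha )
\leq P_{1}(\Psi ).
\end{equation*}
Since $\Psi $ is arbitrary, the factors $\Phi $ can be removed from
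$\Phi ^{\otimes n}\otimes \Psi ^{\otimes n}$ one at a time without decreasing $Q_{1}$ or
$P_{1}$. Dividing by $n$ proves the claim. $\square $

\section{Activation of undominated channels}

In the converse direction we have

\textbf{Theorem.} \textit{The following conditions on a finite-dimensional channel
$\Phi $ are equivalent:}

\begin{enumerate}
\item $Q_{p}(\Phi )=0$;

\item $P_{p}(\Phi )=0$;

\item \textit{$\Phi $ is dominated by a measurement.}
\end{enumerate}

\textit{If they fail, there are $N$ and a finite-dimensional channel $\Psi $ such that}
\begin{equation}
Q(\Phi ^{\otimes N}\otimes \Psi )>P(\Psi ).  \label{gap}
\end{equation}

\textbf{Remark.} We do not claim that $\Psi $ can be chosen with zero capacity. The
channel constructed below combines three known devices: an error whose label is
hidden in a shared auxiliary system \cite{cf}, random unitaries disclosed only to the
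receiver \cite{lwzg,ss}, and the choice of one port out of many \cite{ih}. The
estimate of its capacity uses the chain rule argument of \cite{bh} and the
telescoping argument of \cite{ls}.

\textit{Proof.} Condition 3 implies 1 and 2 by Proposition 1. Each of 1 and 2,
applied $N$ times, contradicts (\ref{gap}), because $Q\leq P$. It remains to prove
(\ref{gap}) when no measurement dominates $\Phi $.

Let $\Omega $ be the standard maximally entangled state of $A$ and a copy $A'$. For a
channel $\Gamma :A'\rightarrow UR$ put
\begin{equation*}
F_{\Gamma }=H(U|BR)_{(\Phi \otimes \Gamma )[\Omega ]},\qquad
f_{\Gamma }(\alpha )=H(U|R)_{\Gamma [|\bar{\alpha}\rangle \langle \bar{\alpha}|]},
\end{equation*}
where the bar denotes complex conjugation.

\textbf{Lemma 1.} \textit{There is $\Gamma $ with
$F_{\Gamma }<\min_{\alpha }f_{\Gamma }(\alpha )$.}

\textit{Proof.} The continuous functions $f_{\Gamma }-F_{\Gamma }$ form a convex set.
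Indeed, two channels can be mixed, after embedding their systems $U$ in a common one,
with the choice recorded in $R$. Suppose that none of these functions is strictly
positive. Separating them from the open cone of strictly positive functions, we get a
probability measure $\mu $ such that
\begin{equation}
\int f_{\Gamma }\,d\mu \leq F_{\Gamma }\qquad \text{for all }\Gamma .  \label{sep}
\end{equation}

For $0\leq M\leq I$, let $\Gamma $ measure $\{\bar{M},I-\bar{M}\}$ and record the outcome
in $R$. Let it prepare a qubit $U$ in the maximally mixed state for the first outcome
and in a pure state for the second. Then (\ref{sep}) reads
$\int \langle \alpha |M|\alpha \rangle d\mu \leq \Tr M/d$. Thus
$\int |\alpha \rangle \langle \alpha |d\mu \leq I/d$, with equality because the traces
agree. So $\nu =d\cdot \mu $ is a measurement.

Given $\rho _{UAR}$, add to $R$ an orthogonal vector $|\!\perp \rangle $ and consider the
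state
\begin{equation*}
d^{-1}\bigl(\rho _{UAR}+|0\rangle \langle 0|_{U}\otimes (I-\rho _{A})\otimes
|\!\perp \rangle \langle \perp \!|\bigr).
\end{equation*}
Its marginal on $A$ is $I/d$, so it equals $\Gamma [\Omega ]$ for a channel $\Gamma $. For
this channel $f_{\Gamma }(\alpha )=H(U|R)_{\rho _{\alpha }}$ and
$F_{\Gamma }=d^{-1}H(U|BR)_{\Phi [\rho ]}$. Now (\ref{sep}) is (\ref{dom}), contrary to
the assumption. $\square $

Fix such a $\Gamma $, and write $C=UR$, $u=\dim U$, $k=u^{2}$. Let $W_{1},\dots ,W_{k}$ be
the discrete Weyl operators on $U$, and put
$\Gamma _{z}[\cdot ]=W_{z}\Gamma [\cdot ]W_{z}^{\ast }$. If a uniformly random $W_{z}$ is
applied to a state $\eta _{UY}$, then $H(z|UY)=\log u+H(U|Y)_{\eta }$. Hence, with
\begin{equation*}
h_{1}=\log u+F_{\Gamma }\;<\;h_{0}=\log u+\min f_{\Gamma },
\end{equation*}
we have $H(z|BC)=h_{1}$ for the states $(\Phi \otimes \Gamma _{z})[\Omega ]$. By concavity,
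$H(z|C)\geq h_{0}$ for the states $\Gamma _{z}[\sigma ]$, whatever the state $\sigma $ of
$A'$.

The input of the channel $\Psi $ consists of a register $T$ of dimension $m$ and $N$
copies $S_{1},\dots ,S_{N}$ of $A'$, called \textit{ports}. The channel draws,
independently and uniformly, an index $z\leq k$, a port number $J\leq N$, and a list
$w=(w_{1},\dots ,w_{k})$ of discrete Weyl operators on $T$. It applies $w_{z}$ to $T$ and
$\Gamma _{z}$ to $S_{J}$, and discards the other ports. The output is $T,C,J,w$. The
index $z$ is not disclosed.

For a lower bound, entangle $T$ maximally with a reference $T'$. Prepare $\Omega $ on each
pair $A_{j}S_{j}$ and send $A_{j}$ through a copy of $\Phi $. Let the receiver keep only
the output $B=B_{J}$ of these copies. Then $H(TBC|w)=\log m+H(BC)$ and
$H(T'TBC|w)\leq H(zT'TBC|w)=H(zBC)$. Therefore
\begin{equation}
Q(\Phi ^{\otimes N}\otimes \Psi )\geq \log m-h_{1}.  \label{low}
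\end{equation}

For an upper bound on $P(\Psi )$, we first treat the case where the selected port is
replaced by a fresh system in a fixed state $\sigma $. This gives a channel
$\Theta _{\sigma }:T\rightarrow TCw$. Put
\begin{equation*}
\chi =\log m-h_{0}+\log (1+k/m).
\end{equation*}
Note that $\chi >0$, since $h_{0}\leq \log k$.

\textbf{Lemma 2.} \textit{For any states $\sigma _{1},\dots ,\sigma _{n}$ and any input
ensemble labelled by $X$, the output of
$\Theta _{\sigma _{1}}\otimes \dots \otimes \Theta _{\sigma _{n}}$ satisfies
$I(X;TCw)\leq n\chi $.} Here $T,C,w,z$ refer to all $n$ uses.

\textit{Proof.} The pair $Cw$ is independent of $X$. By concavity,
$I(X;TCw)\leq n\log m-\min_{\psi }H(T|Cw)$, where $\psi $ runs over pure inputs. For a
pure input $H(T|zCw)=0$, so
\begin{equation*}
H(T|Cw)=H(z|C)-H(z|TCw)\geq nh_{0}-H(z|Tw),
\end{equation*}
and $H(z|Tw)=n\log k-H(T|w)$.

Let $\rho _{w}=k^{-n}\sum_{z}w_{z}|\psi \rangle \langle \psi |w_{z}^{\ast }$. If the strings
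$z,z'$ differ exactly on a set $s$ of uses, then $w_{z}^{\ast }w_{z'}$ is, up to a phase,
a uniformly random Weyl operator on those uses. Hence
\begin{equation*}
\mathsf{E}|\langle \psi |w_{z}^{\ast }w_{z'}|\psi \rangle |^{2}=m^{-|s|}\Tr \psi _{s}^{2}\leq m^{-|s|},
\end{equation*}
where $\psi _{s}$ is the marginal of $\psi $. It follows that
$\mathsf{E}\,\Tr \rho _{w}^{2}\leq (1/k+1/m)^{n}$, and so
$H(T|w)\geq -n\log (1/k+1/m)$. $\square $

\textbf{Lemma 3.} \textit{For fixed $\Gamma $ and $m$ we have
$\limsup_{N\rightarrow \infty }P(\Psi )\leq \chi $.}

\textit{Proof.} Let $0<r<P(\Psi )$. Since $J,w$ do not depend on the input,
$r\leq \log (m\dim C)$. There are codes for $\Psi ^{\otimes n}$ with a uniform message $X$
taking $\lceil e^{nr}\rceil $ values, for which the entropy of $X$ given the output, and
the information about $X$ in the environment, are both $o(n)$.

For each use $i$, order the ports by a uniformly random permutation $\pi _{i}$ whose last
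entry is $J_{i}$. Denote by $S_{i,t}$ the port in position $t$. Fix an informationally
complete measurement of $A'$ with finitely many outcomes. As a linear map it has a
left inverse, whose diamond norm we denote by $\kappa $. Apply this measurement to every
$S_{i,t}$ with $t<N$, and call the outcome $L_{i,t}$. The environment holds $J_{i}$ and
the discarded ports, so it can generate all the variables $\pi ,L$. Thus
\begin{equation}
H(X|\pi L)\geq nr-o(n).  \label{secr}
\end{equation}

Let $Y$ consist of $X$, the input registers $T_{1},\dots ,T_{n}$, and the selected ports
$S_{1,N},\dots ,S_{n,N}$. Then $I(L;Y|\pi )\leq \log \dim Y\leq cn$, where
$c=1+\log (m^{2}d\dim C)$ does not depend on $N$. Expand this information by the chain
rule, ordering the $L_{i,t}$ first by $t$ and then by $i$. For some $t<N$ we obtain
\begin{equation*}
\sum_{i=1}^{n}\delta _{i}\leq \frac{cn}{N-1},\qquad \delta _{i}=I(L_{i,t};Y|G_{i}).
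\end{equation*}
Here $G_{1}$ consists of $\pi $ and all outcomes in positions less than $t$, and
$G_{i+1}=(G_{i},L_{i,t})$.

Let $Y_{i}$ be $Y$ with $S_{1,N},\dots ,S_{i,N}$ removed. Pinsker's inequality, followed by
the left inverse, shows that the states conditioned on $G_{i}$ satisfy
\begin{equation}
\mathsf{E}\,\tfrac{1}{2}\Vert \rho _{SY_{i}}-\rho _{S}\otimes \rho _{Y_{i}}\Vert _{1}\leq
\kappa \sqrt{\delta _{i}/2}  \label{prod}
\end{equation}
for $S=S_{i,t}$. Exchanging the positions $t$ and $N$ in $\pi _{i}$ preserves the
distribution of $\pi $. It changes neither $Y_{i}$ nor the ports measured in $G_{i}$.
Hence (\ref{prod}) also holds for the selected port $S=S_{i,N}$.

Let $\sigma _{i}$ be the state of $S_{i,N}$ conditioned on $G_{i}$. Let $O_{i}$ be the
output $TCw$ of all $n$ uses when, for each $j<i$, the port $S_{j,N}$ is replaced by a
fresh system in the state $\sigma _{j}$. Put $e_{i}=H(X|O_{i}G_{i})$, so that
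$e_{1}=o(n)$.

For a fixed value of $G_{i}$, the states of $XO_{i}$ and $XO_{i+1}$ are the images of the
two states in (\ref{prod}) under one channel. They coincide after $T_{i}C_{i}$ is traced
out. Writing $O=T_{i}C_{i}O'$ for either output, we have
\begin{equation*}
H(X|O)=H(X|O')+H(T_{i}C_{i}|XO')-H(T_{i}C_{i}|O').
\end{equation*}
By \cite{win}, a change of the state by $\varepsilon $ in trace distance changes a
conditional entropy $H(Z|Z')$ by at most $2\varepsilon \log \dim Z+g(\varepsilon )$, where
$g(\varepsilon )=(1+\varepsilon )\log (1+\varepsilon )-\varepsilon \log \varepsilon $. The
function $\theta (\varepsilon )=4\varepsilon \log (m\dim C)+2g(\varepsilon )$ is increasing
and concave. Since further conditioning lowers entropy,
\begin{equation*}
e_{i+1}\leq H(X|O_{i+1}G_{i})\leq e_{i}+\theta \bigl(\kappa \sqrt{\delta _{i}/2}\bigr).
\end{equation*}
Summing over $i$ gives $e_{n+1}\leq n\theta _{N}+o(n)$, where
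$\theta _{N}=\theta \bigl(\kappa \sqrt{c/(2N-2)}\bigr)$.

For a fixed value of $G_{n+1}$, the system $O_{n+1}$ is the output of a channel covered by
Lemma 2. Together with (\ref{secr}) this yields
\begin{equation*}
nr-n\theta _{N}-o(n)\leq I(X;O_{n+1}|G_{n+1})\leq n\chi .
\end{equation*}
Thus $P(\Psi )\leq \chi +\theta _{N}$, and $\theta _{N}\rightarrow 0$. $\square $

Choose $m$ with $\log (1+k/m)<h_{0}-h_{1}$, and then take $N$ large. Lemma 3 and
(\ref{low}) give (\ref{gap}), and the Theorem is proved. $\square $

\section{Extreme and depolarizing channels}

To evaluate the criterion we solve the equation (\ref{dec}) for operators
$\omega _{\alpha }$ that need not be positive. Call a square-integrable solution
\textit{admissible} if
\begin{equation}
\int \Bigl|\sum_{a}\langle \alpha |\psi _{a}\rangle \,\Tr \omega _{\alpha }Y_{a}\Bigr|^{2}\nu (d\alpha )
\leq \Bigl\Vert \sum_{a}(Y_{a}\otimes I_{E})V\psi _{a}\Bigr\Vert ^{2}  \label{adm}
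\end{equation}
for all finite families of operators $Y_{a}$ on $\mathcal{H}_{B}$ and vectors
$\psi _{a}\in \mathcal{H}_{A}$. Equivalently, in terms of block matrices,
\begin{equation}
\Bigl[\int \overline{\Tr \omega _{\alpha }Y_{a}}\;\Tr \omega _{\alpha }Y_{b}\;
|\alpha \rangle \langle \alpha |\,\nu (d\alpha )\Bigr]\leq \bigl[\Phi ^{\ast }[Y_{a}^{\ast }Y_{b}]\bigr].
\label{admm}
\end{equation}
Trace preservation gives $\int \Tr \omega _{\alpha }\,\nu (d\alpha )=d$, and (\ref{admm}) with
$Y=I$ gives $\int |\Tr \omega _{\alpha }|^{2}\nu (d\alpha )\leq d$. Hence an admissible
solution has $\Tr \omega _{\alpha }=1$ almost everywhere.

The idea that a nonpositive map which does not increase second moments forces an
inequality between relative entropies is due to Zhu and Wang \cite{zw}, who used it to
compare a channel with its complement. The first part of the next proposition is their
argument applied to a measurement.

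\textbf{Proposition 2.} \textit{If (\ref{dec}) has an admissible solution with Hermitian
$\omega _{\alpha }$, then $\nu $ dominates $\Phi $. Conversely, if $\nu $ dominates $\Phi $,
then (\ref{dec}) has an admissible solution, not necessarily Hermitian.}

\textit{Proof.} We may assume $\Phi [I]>0$, by restricting $\mathcal{H}_{B}$ to the
support of $\Phi [I]$. For the first part it suffices, by continuity, to consider
$\rho _{UAR}>0$. Put $\sigma =(I_{U}/\dim U)\otimes \rho _{AR}$. To an operator
$Y=\sum_{a}Y_{a}\otimes y_{a}$ on $B\otimes UR$ assign
$Z(\alpha )=\sum_{a}(\Tr \omega _{\alpha }Y_{a})\,y_{a}$. Since $\omega _{\alpha }$ is
Hermitian, $Y^{\ast }$ is assigned $Z(\alpha )^{\ast }$. From (\ref{dec}) and (\ref{admm}),
\begin{eqnarray*}
\int \Tr (\rho _{\alpha }-\sigma _{\alpha })Z\,d\nu  &=&\Tr \Phi [\rho -\sigma ]Y, \\
\int \Tr \rho _{\alpha }Z^{\ast }Z\,d\nu \leq \Tr \Phi [\rho ]Y^{\ast }Y, &&
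\int \Tr \sigma _{\alpha }ZZ^{\ast }\,d\nu \leq \Tr \Phi [\sigma ]YY^{\ast }.
\end{eqnarray*}
The variational formula (\ref{var}) of the Appendix now gives
\begin{equation*}
D(\Phi [\rho ]\Vert \Phi [\sigma ])\leq \int D(\rho _{\alpha }\Vert \sigma _{\alpha })\,\nu (d\alpha ),
\end{equation*}
which for this $\sigma $ is (\ref{dom}).

For the converse we need

\textbf{Lemma 4.} \textit{Let $\nu $ dominate $\Phi $. For all operators $\tau >0$ and $X$
on $AR$, and $Y$ on $BR$,}
\begin{equation}
2\RE \Tr Y\Phi [X]-\Tr Y\Phi [\tau ]Y^{\ast }\leq
\int \Tr X_{\alpha }^{\ast }\tau _{\alpha }^{-1}X_{\alpha }\,\nu (d\alpha ).  \label{rld}
\end{equation}

\textit{Proof.} Replacing $Y$ by its compression to the support of $\Phi [\tau ]$ can only
increase the left side, so we may again assume $\Phi [I]>0$. The maximum of the left
side over $Y$ is then $\Tr \Phi [X]^{\ast }\Phi [\tau ]^{-1}\Phi [X]$. Let $U$ be a qubit, and
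apply (\ref{dom}) to the positive definite operator
\begin{equation*}
\left[
\begin{array}{cc}
\tau & \sqrt{\varepsilon }X \\
\sqrt{\varepsilon }X^{\ast } & \varepsilon (X^{\ast }\tau ^{-1}X+I)
\end{array}
\right] .
\end{equation*}
Expand both sides by formula (\ref{sing}) of the Appendix, which holds uniformly in
$\alpha $ by compactness. Comparing the coefficients of $\varepsilon \log (1/\varepsilon )$
gives the claim. $\square $

Let $\{Y_{a}\}$ be a basis of the operators on $\mathcal{H}_{B}$. Let $R$ have the
orthonormal basis $\{|a\rangle \}$, and put $Y=\sum_{a}Y_{a}\otimes |1\rangle \langle a|$.
Denote by $\mathcal{Z}$ the affine set of tuples $Z=(Z_{a})$ of functions in $L^{2}(\nu )$
with $\int Z_{a}(\alpha )|\alpha \rangle \langle \alpha |\,d\nu =\Phi ^{\ast }[Y_{a}]$. Put
\begin{equation*}
G(Z)=\Bigl[\int \bar{Z}_{a}Z_{b}\,|\alpha \rangle \langle \alpha |\,d\nu \Bigr],\qquad
G_{0}=\bigl[\Phi ^{\ast }[Y_{a}^{\ast }Y_{b}]\bigr].
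\end{equation*}
Fix $\tau >0$. By (\ref{rld}), the functional $X\mapsto \Tr Y\Phi [X]$ has squared norm at
most $\Tr \tau G_{0}$ with respect to the quadratic form on the right of (\ref{rld}). By
the Riesz theorem it equals $\int \Tr \hat{Z}(\alpha )X_{\alpha }\,d\nu $ for a matrix
function $\hat{Z}$ with
$\int \Tr \hat{Z}\tau _{\alpha }\hat{Z}^{\ast }d\nu \leq \Tr \tau G_{0}$. The first row of
$\hat{Z}$ is an element $Z\in \mathcal{Z}$ with
\begin{equation}
\Tr \tau G(Z)\leq \Tr \tau G_{0}.  \label{each}
\end{equation}

The set $\{G(Z)+P:Z\in \mathcal{Z},\,P\geq 0\}$ is convex, because $G$ is operator convex.
It is closed, because a sequence with bounded $G(Z)$ has a weak limit point in $L^{2}$,
and the quadratic forms of $G$ are weakly lower semicontinuous. If $G_{0}$ lay outside
this set, some $\tau \geq 0$ would satisfy
$\Tr \tau G_{0}<\inf_{\mathcal{Z}}\Tr \tau G(Z)$. The same would hold for
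$\tau +\varepsilon I$ with small $\varepsilon >0$, contradicting (\ref{each}). So
$G(Z)\leq G_{0}$ for some $Z\in \mathcal{Z}$. The operators defined by
$\Tr \omega _{\alpha }Y_{a}=Z_{a}(\alpha )$ satisfy (\ref{dec}) and (\ref{admm}). This proves
Proposition 2. $\square $

\textbf{Remark.} We do not know whether a dominated channel always has a Hermitian
admissible solution. For the channels considered below the two conditions coincide.

Holevo's criterion \cite[Proposition 1]{hol} states that $\Phi $ is an extreme point of the
set of channels if and only if it has a complementary channel with
$\mathrm{Ker}\,\tilde{\Phi}^{\ast }=0$.

\textbf{Corollary 1.} \textit{An extreme channel has zero potential quantum or private
capacity if and only if it is entanglement-breaking.}

\textit{Proof.} Choose $V$ with $\mathrm{Ker}\,\tilde{\Phi}^{\ast }=0$. Suppose that a
potential capacity vanishes. By the Theorem and Proposition 2 there is an admissible
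solution. Inequality (\ref{adm}) defines a contraction from the span of the vectors
$(Y\otimes I_{E})V\psi $ into $L^{2}(\nu )$. As this span is finite-dimensional, for almost
every $\alpha $ there is $\xi _{\alpha }\in \mathcal{H}_{B}\otimes \mathcal{H}_{E}$ such that
\begin{equation*}
\langle \xi _{\alpha }|(Y\otimes I_{E})V\psi \rangle =\langle \alpha |\psi \rangle \,\Tr \omega _{\alpha }Y
\qquad \text{for all }Y,\psi .
\end{equation*}
Since $\omega _{\alpha }\neq 0$, we can choose $b$ so that $\beta _{\alpha }=\omega _{\alpha }b$
is a unit vector. Put $e_{\alpha }=(\langle b|\otimes I_{E})\xi _{\alpha }$. Taking
$Y=|b\rangle \langle b'|$ with arbitrary $b'$, we find
\begin{equation*}
(I_{B}\otimes \langle e_{\alpha }|)V=|\beta _{\alpha }\rangle \langle \alpha |,\qquad
\tilde{\Phi}^{\ast }[|e_{\alpha }\rangle \langle e_{\alpha }|]=|\alpha \rangle \langle \alpha |.
\end{equation*}
By injectivity, $|e_{\alpha }\rangle \langle e_{\alpha }|$ is a fixed linear function of
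$|\alpha \rangle \langle \alpha |$, and
$\int |e_{\alpha }\rangle \langle e_{\alpha }|\,d\nu =I_{E}$. Computing $\mathrm{Tr}_{E}$ with
this resolution of the identity gives (\ref{dec}) with the states
$|\beta _{\alpha }\rangle \langle \beta _{\alpha }|$. So $\Phi $ is entanglement-breaking. The
converse follows from Proposition 1. $\square $

Next consider the depolarizing channel
\begin{equation*}
\Phi _{\lambda }[\rho ]=\lambda \rho +(1-\lambda )\frac{I}{d}\,\Tr \rho ,\qquad
0\leq \lambda \leq 1,\quad d\geq 2.
\end{equation*}
It is entanglement-breaking exactly for $\lambda \leq 1/(d+1)$, and for all larger
$\lambda $ its Choi state is distillable with two-way communication \cite{hh}.

\textbf{Corollary 2.} \textit{The potential quantum and private capacities of
$\Phi _{\lambda }$ vanish if and only if}
\begin{equation}
2d(d+1)\lambda ^{2}\leq (d+2)(1-\lambda ).  \label{thr}
\end{equation}

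\textit{Proof.} Write $x_{\alpha }=|\alpha \rangle \langle \alpha |-I/d$.

\textit{Sufficiency.} Let $\nu $ be unitarily invariant. Inverting this measurement gives
the Hermitian solution $\omega _{\alpha }=I/d+(d+1)\lambda x_{\alpha }$ of (\ref{dec}). Adding
multiples of $I$ to the $Y_{a}$ changes the two sides of (\ref{adm}) by the same amount, so
we may take the $Y_{a}$ traceless. Put
\begin{equation*}
t_{ijl}=\sum_{a}(\psi _{a})_{i}(Y_{a})_{jl},\qquad t'_{ijl}=t_{jil},\qquad
v=\sum_{a}Y_{a}\psi _{a}.
\end{equation*}
The invariant average of $|\alpha \rangle \langle \alpha |^{\otimes 3}$ is the sum of the six
permutation operators divided by $d(d+1)(d+2)$. Three of the resulting terms contain a
trace of $Y_{a}$ and vanish, and (\ref{adm}) becomes
\begin{equation}
\frac{(d+1)\lambda ^{2}}{d+2}\bigl(\Vert t\Vert ^{2}+\langle t,t'\rangle +\Vert v\Vert ^{2}\bigr)
\leq \lambda \Vert v\Vert ^{2}+\frac{1-\lambda }{d}\Vert t\Vert ^{2}.  \label{ten}
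\end{equation}
Split $t=t^{0}+t^{1}$, where $t_{ijl}^{0}=(d\,\delta _{il}v_{j}-\delta _{jl}v_{i})/(d^{2}-1)$.
The contractions of $t^{1}$ over $i=l$ and over $j=l$ both vanish. Hence $t^{1}$ and
$(t^{1})'$ are orthogonal to $t^{0}$ and $(t^{0})'$, and
\begin{equation*}
\Vert t\Vert ^{2}=\Vert t^{1}\Vert ^{2}+\frac{d\Vert v\Vert ^{2}}{d^{2}-1},\qquad
\langle t,t'\rangle \leq \Vert t^{1}\Vert ^{2}-\frac{\Vert v\Vert ^{2}}{d^{2}-1}.
\end{equation*}
The right side of (\ref{ten}) therefore exceeds the left side by at least
\begin{equation*}
\Bigl(\frac{1-\lambda }{d}-\frac{2(d+1)\lambda ^{2}}{d+2}\Bigr)\Vert t^{1}\Vert ^{2}
+(1-\lambda )\Bigl(\lambda +\frac{1}{d^{2}-1}\Bigr)\Vert v\Vert ^{2},
\end{equation*}
which is nonnegative under (\ref{thr}). Now apply Propositions 2 and 1.

\textit{Necessity.} By the Theorem and Proposition 2 there is an admissible solution for
some $\nu $. For an orthonormal pair $\psi ,\varphi $, inequality (\ref{adm}) with the single
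operator $Y=|\psi \rangle \langle \varphi |$ and the vector $\psi $ gives
\begin{equation}
\int |\langle \alpha |\psi \rangle \langle \varphi |\omega _{\alpha }|\psi \rangle |^{2}\,\nu (d\alpha )
\leq \frac{1-\lambda }{d}.  \label{pair}
\end{equation}
Average over uniformly random pairs. For
$q=\langle \alpha |\psi \rangle ^{2}\langle \varphi |\alpha \rangle $ we have
$\mathsf{E}|q|^{2}=\gamma $, where $\gamma =2/[d(d+1)(d+2)]$. The operator
$\mathsf{E}\,\bar{q}\,\langle \alpha |\psi \rangle \,|\psi \rangle \langle \varphi |$ is traceless,
commutes with the unitaries fixing $|\alpha \rangle \langle \alpha |$, and has expectation
$\gamma $ in the vector $\alpha $. So it equals $\gamma \frac{d}{d-1}x_{\alpha }$, and the
Cauchy--Schwarz inequality yields
\begin{equation*}
\mathsf{E}\,|\langle \alpha |\psi \rangle \langle \varphi |\omega _{\alpha }|\psi \rangle |^{2}\geq
\gamma \Bigl(\frac{d}{d-1}\Bigr)^{2}|\Tr \omega _{\alpha }x_{\alpha }|^{2}.
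\end{equation*}
Taking the trace of the map (\ref{dec}) on the space of traceless operators, we get
$\int \Tr \omega _{\alpha }x_{\alpha }\,d\nu =\lambda (d^{2}-1)$. Hence
$\int |\Tr \omega _{\alpha }x_{\alpha }|^{2}d\nu \geq \lambda ^{2}(d^{2}-1)^{2}/d$. Substituting
into (\ref{pair}) gives (\ref{thr}). $\square $

For a qubit the threshold is $\lambda =(\sqrt{13}-1)/6\approx 0.434$, whereas entanglement
survives for all $\lambda >1/3$. For large $d$ the two thresholds are asymptotically
$1/\sqrt{2d}$ and $1/d$. The channels in between transmit distillable entanglement, yet
add nothing to the quantum or private capacity of any channel. For recent work on the
threshold of $Q(\Phi _{\lambda })$ itself see \cite{choir}.

\section{The case of Bosonic Gaussian channels}

We use the conventions of \cite{hol}. Thus $R_{A},R_{B}$ are the rows of canonical
observables of two systems with finitely many modes, $W(z)=\exp (iRz)$, and
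$[Rz,Rz']=-iz^{\top }\Delta z'$. Up to a displacement, a Gaussian channel acts as
\begin{equation*}
\Phi ^{\ast }[W_{B}(z)]=W_{A}(Kz)\exp \bigl(-\tfrac{1}{2}z^{\top }\mu z\bigr).
\end{equation*}
By \cite{heb}, it is entanglement-breaking if and only if $\mu =\mu _{1}+\mu _{2}$ with real
symmetric matrices satisfying
\begin{equation}
\mu _{1}\geq \tfrac{i}{2}K^{\top }\Delta _{A}K,\qquad \mu _{2}\geq \tfrac{i}{2}\Delta _{B}.
\label{eb}
\end{equation}
Activation of particular Gaussian channels was shown in \cite{ssy,ltal}. The Theorem
implies that it is always possible outside the class (\ref{eb}).

\textbf{Corollary 3.} \textit{A Bosonic Gaussian channel which is not
entanglement-breaking has positive potential quantum and private capacities. The
partner channels can be chosen finite-dimensional.}

\textit{Proof.} Let $P_{n}$ and $\Pi _{n}$ be the projections onto at most $n$ photons at the
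input and at the output. Define a finite-dimensional channel $\Phi _{n}$ by restricting the
input to the range of $P_{n}$, measuring $\Pi _{n}$ at the output, and replacing the state by
an erasure symbol if the test fails. The channel $\Phi $ can simulate $\Phi _{n}$. By the
Theorem it suffices to show that if every $\Phi _{n}$ is dominated by a measurement
$\nu _{n}$, then (\ref{eb}) holds.

Let $\tau $ be the thermal input state with covariance matrix $I$, and put
$\Sigma =I-\frac{i}{2}\Delta _{A}$. Then $\Tr \tau (R_{A}u)(R_{A}v)=u^{\top }\Sigma v$. For a
complex vector $c$ define
\begin{equation*}
X_{c}=\tfrac{1}{2}(\tau R_{A}\bar{c}+R_{A}\bar{c}\,\tau ),\qquad \text{so that}\qquad
\Tr X_{c}R_{A}v=c^{\ast }v.
\end{equation*}
Moving a creation or annihilation operator past $\tau $ multiplies it by a constant.
Therefore $X_{c}=\tau R_{A}\bar{u}$ for some $u$, and the last identity shows that
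$u=\Sigma ^{-1}c$. Define a matrix $F_{n}$ by
\begin{equation*}
c^{\ast }F_{n}c=\int \frac{|\langle \alpha |X_{c}|\alpha \rangle |^{2}}{\langle \alpha |\tau |\alpha \rangle }\,
\nu _{n}(d\alpha ).
\end{equation*}
It is \textit{real} symmetric, because $X_{c}$ is Hermitian for real $c$. By the
Cauchy--Schwarz inequality,
\begin{equation*}
c^{\ast }F_{n}c\leq \Tr P_{n}(R_{A}u)\tau (R_{A}\bar{u})\leq u^{\ast }\Sigma u=c^{\ast }\Sigma ^{-1}c.
\end{equation*}
So a subsequence of $F_{n}$ converges to a real matrix $F$ with $0\leq F\leq \Sigma ^{-1}$.

Apply Lemma 4 to $\Phi _{n}$ with no reference system, with the operators $P_{n}\tau P_{n}$
and $P_{n}X_{c}P_{n}$, and with $Y=\Pi _{j}(R_{B}v)\Pi _{j}$, where $j\leq n$. Let
$n\rightarrow \infty $ along the subsequence, and then let $j\rightarrow \infty $. The second
limit exists because $\Phi [\tau ]$ is Gaussian and $X_{c}$ is a linear combination of states
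with finite moments. We obtain
\begin{equation*}
2\RE c^{\ast }Kv-c^{\ast }Fc\leq v^{\ast }\bigl(K^{\top }K+\mu -\tfrac{i}{2}\Delta _{B}\bigr)v
\end{equation*}
for all complex $c,v$. The supremum of the left side over $c$ is thus finite, and it equals
$v^{\ast }Gv$ with the real matrix $G=K^{\top }F^{+}K$, where $F^{+}$ is the pseudoinverse.
Since $F\leq \Sigma ^{-1}$, this supremum is at least $v^{\ast }K^{\top }\Sigma Kv$. Hence
\begin{equation*}
K^{\top }K-\tfrac{i}{2}K^{\top }\Delta _{A}K\;\leq \;G\;\leq \;K^{\top }K+\mu -\tfrac{i}{2}\Delta _{B}.
\end{equation*}
Put $\mu _{1}=G-K^{\top }K$ and $\mu _{2}=\mu -\mu _{1}$. The second inequality, and the complex
conjugate of the first, are (\ref{eb}). $\square $

In particular, the thermal attenuator with transmissivity $0<\eta <1$ and mean environment
photon number $\bar{n}$ can be activated whenever $\bar{n}<\eta /(1-\eta )$.

\section{Appendix}

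Here we verify the two entropy formulas used in Section 3. The first is a form of the
integral representation in \cite{lr}. For positive definite matrices $\rho ,\sigma $ of equal
trace, the relative entropy $D(\rho \Vert \sigma )=\Tr \rho (\log \rho -\log \sigma )$ equals
\begin{equation}
\int_{0}^{\infty }\max_{Y}\bigl\{2\RE \Tr (\rho -\sigma )Y-\Tr \sigma YY^{\ast }-t\,\Tr \rho Y^{\ast }Y\bigr\}
\frac{dt}{(1+t)^{2}}.  \label{var}
\end{equation}
Indeed, let $\rho =\sum_{j}p_{j}|f_{j}\rangle \langle f_{j}|$ and
$\sigma =\sum_{i}q_{i}|e_{i}\rangle \langle e_{i}|$ be spectral decompositions. Maximizing over
each entry $\langle e_{i}|Y|f_{j}\rangle $ gives
$\sum_{ij}|\langle e_{i}|f_{j}\rangle |^{2}(p_{j}-q_{i})^{2}/(q_{i}+tp_{j})$, and
\begin{equation*}
\int_{0}^{\infty }\frac{(p-q)^{2}}{q+tp}\,\frac{dt}{(1+t)^{2}}=p\log \frac{p}{q}-p+q.
\end{equation*}

The second formula describes a logarithmic singularity of the kind studied in \cite{sid}. Let
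$a>0$ and $s=b-x^{\ast }a^{-1}x>0$ be operators on a system $Y$, and let $U$ be a qubit. As
$\varepsilon \rightarrow 0$,
\begin{equation}
H(U|Y)_{\rho }=\varepsilon \log (1/\varepsilon )\,\Tr s+O(\varepsilon )\qquad \text{for}\qquad
\rho =\left[
\begin{array}{cc}
a & \sqrt{\varepsilon }x \\
\sqrt{\varepsilon }x^{\ast } & \varepsilon b
\end{array}
\right] ,  \label{sing}
\end{equation}
uniformly on compact sets of such triples $a,x,b$. To see this, write $\rho =MM^{\ast }$ with
\begin{equation*}
M=\left[
\begin{array}{cc}
a^{1/2} & 0 \\
\sqrt{\varepsilon }x^{\ast }a^{-1/2} & \sqrt{\varepsilon }s^{1/2}
\end{array}
\right] ,\qquad M^{\ast }M=\left[
\begin{array}{cc}
a+O(\varepsilon ) & O(\varepsilon ) \\
O(\varepsilon ) & \varepsilon s
\end{array}
\right] .
\end{equation*}
The spectra of the diagonal blocks of $M^{\ast }M$ are separated by a fixed gap, so the
off-diagonal blocks move the eigenvalues by $O(\varepsilon ^{2})$. Thus
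$H(\rho )=H(a)+\varepsilon \log (1/\varepsilon )\Tr s+O(\varepsilon )$, while
$H(\rho _{Y})=H(a+\varepsilon b)=H(a)+O(\varepsilon )$.

\end{document}
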